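\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\BC{\mathbb C}\def\BP{\mathbb P}\def\BS{\mathbb S}\def\BZ{\mathbb Z}
\def\cO{\mathcal O}\def\cC{\mathcal C}
\def\fb{\mathfrak b}\def\fj{\mathfrak j}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Einstein submanifolds with large Einstein constant]{Einstein submanifolds of projective space with large Einstein constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact complex submanifold of projective space of dimension $n\geq 4$, whose induced metric is Einstein with constant at least $n-2$, is homogeneous.
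\end{abstract}
\maketitle

\section{Introduction}

Let $\phi:X^n\to\BC\BP^N$ be a holomorphic immersion of a compact connected complex manifold. Let $L=\phi^*\cO(1)$ and let $\omega\in c_1(L)$ be the pullback of the Fubini--Study form. We normalize the Ricci form to lie in $c_1(X)$, and say $X$ is an {\it Einstein submanifold with constant $\lambda$} if $\Ric(\omega)=\lambda\omega$. A linear space has $\lambda=n+1$ and the standard quadric has $\lambda=n$. Every flag variety can be embedded as an Einstein submanifold. {\it Are there any other examples?}

The expected answer is no, see Loi and Zedda \cite[Conjecture 4.2]{LZ}. This was proved for hypersurfaces by Smyth and Chern \cite{Sm,Ch}, in codimension two by Tsukada \cite{Ts}, and for complete intersections by Hano \cite{Ha}. Toric cases are treated in \cite{MS,DS}. Hulin \cite{Hu} showed that $\lambda>0$. Recently the conjecture was proved for surfaces \cite{LC} and for threefolds \cite{Three}.

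In this paper we prove it in all higher dimensions when $\lambda\geq n-2$. For $\lambda\geq n$ this follows from the Kobayashi--Ochiai theorem. For $n-2\leq\lambda<n$ the possible manifolds are known from work of Fujita, Mukai and Wi\'sniewski. Many of them are K\"ahler--Einstein without being homogeneous, and the difficulty is to rule out all Fubini--Study metrics on the ambient space at once. The main tool is Theorem \ref{sing}, which applies to every integer $\lambda$ with $1\le\lambda\le n-1$. It produces, at each point of an Einstein submanifold, a hyperplane section with a very degenerate singularity. Usually the projective second fundamental form at a general point shows that there is no such section. The remaining cases are handled with torus actions and with a study of linear projections.

\begin{theorem}\label{main}
Let $X^n$, $n\geq 4$, be an Einstein submanifold with constant $\lambda\geq n-2$. Then $X$ is a flag variety, equivariantly embedded in its span by a complete linear system, and $\omega$ is homogeneous. The possibilities are:
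\begin{itemize}
\item $\lambda=n+1$: $\BP^n$, and $\lambda=n$: $Q^n$;
\item $\lambda=n-1$: $\BP^2\times\BP^2$ and $G(2,5)$;
\item $\lambda=5/2$: $(\BP^4,\cO(2))$;
\item $\lambda=n-2$: the spinor variety $\BS_{10}$, $G(2,6)$ and its smooth hyperplane section, $LG(3,6)$, the adjoint variety of $G_2$, $\BP^3\times\BP^3$, $\BP^2\times Q^3$, $\BP(T_{\BP^3})$, $Sp_4/B$, $\BP^1\times SL_3/B$, $(\BP^1)^4$, $(\BP^1\times\BP^3,\cO(1,2))$, $(Q^4,\cO(2))$ and $(\BP^5,\cO(2))$.
\end{itemize}
\end{theorem}

We do not prove the full conjecture. In particular, fourfolds with $\lambda<2$ are not covered.

\section{The Einstein condition on pairs of points}

Throughout \S2 and \S3, $X$ is Fano and $-K_X=\lambda L$ with $\lambda$ an integer. Set
$$k=n+1-\lambda .$$
We use the index ranges $1\leq\alpha,\beta\leq n$ and $0\leq a,b\leq n$.

Let $s_0,\dots,s_N\in H^0(X,L)$ define $\phi$ and let $Y$ be the complex conjugate of $X$. As in Calabi \cite{Cal}, we polarize the K\"ahler potential and set
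$$h(x,y)=\sum_i s_i(x)\overline{s_i(y)}\in H^0(X\times Y,L\boxtimes\overline L).$$
This section has no zero on the diagonal. So each $y$ gives a divisor $H_y=\{h(\cdot,y)=0\}$ in $X$, and each $x$ gives a divisor $H'_x$ in $Y$.

Take local frames of $L,\overline L$ and holomorphic coordinates $z^\alpha$ on $X$ and $w^\alpha$ on $Y$. Let $\partial_{z^0},\partial_{w^0}$ denote the identity, and let $G=(\partial_{z^a}\partial_{w^b}h)$. Then
$$\det G=h^{n+1}\det(\partial_{z^\alpha}\partial_{w^\beta}\log h).$$
The matrix $G$ is a section of $J^1L\boxtimes J^1\overline L$, and $\det J^1L\simeq L^k$. So $\det G$ is a section of $L^k\boxtimes\overline L{}^k$. The following is standard, compare \cite{Ha,Hu}.

\begin{lemma}\label{polar}
$X$ is an Einstein submanifold if and only if $\det G=c\,h^k$ for a constant $c\neq 0$.
\end{lemma}

\begin{proof}
On the diagonal the meromorphic function $\det G/h^k$ is smooth and positive, and $\frac{i}{2\pi}\partial\overline\partial$ of its logarithm is $\lambda\omega-\Ric(\omega)$. So $X$ is Einstein if and only if this function is constant on the diagonal. The diagonal is totally real of maximal dimension, so the function is then constant everywhere.
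\end{proof}

Assume from now on that $X$ is Einstein. We use Lemma \ref{polar} in two forms.

First, let $Z\to X$ be the bundle whose fiber $Z_x$ consists of the $1$-jets at $x$ of sections of $L$ not vanishing at $x$, up to scale. It is a torsor under $\Omega^1_X$, with affine fiber coordinates $p_\alpha=\partial_{z^\alpha}\log s$. Taking the jet of $h(\cdot,y)$ at $x$ gives a map
$$\pi'_x:Y\setminus H'_x\to Z_x\simeq\BC^n,\qquad p_\alpha=\partial_{z^\alpha}h/h .$$
By Lemma \ref{polar}, up to a unit,
\begin{equation}\label{vol}
dp_1\wedge\dots\wedge dp_n=h^{-\lambda}\,dw^1\wedge\dots\wedge dw^n .
\end{equation}
In particular $\pi'_x$ is \'etale. Conjugating gives \'etale maps $\pi_y:X\setminus H_y\to\BC^n$.

Second, regard $h$ as a pairing between $W=H^0(X,L)^*$ and $\overline W$. Then $G$ is its restriction to the affine tangent spaces, so
\begin{equation}\label{nondeg}
h:\hat T_xX\times\hat T_yY\to\BC\ \text{ is nondegenerate whenever } x\notin H_y .
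\end{equation}
The map $\pi_y$ is the linear projection from $\Lambda_y=\BP(\hat T_yY)^\perp\subset\BP W$.

\section{Nonexistence tools}

\subsection{Singular hyperplane sections}

Write $\lct_x(\mathfrak a)$ for the log canonical threshold at $x$ of an ideal $\mathfrak a$ on a manifold. We use three standard properties \cite[\S9.5]{Laz}:
\begin{itemize}
\item it does not increase on restriction to a submanifold;
\item it is unchanged on restriction to a general fiber of a smooth morphism;
\item it is lower semicontinuous in families, so it does not increase when generators of $\mathfrak a$ are replaced by their weighted initial forms.
\end{itemize}
For $f\in H^0(X,L)$, let $\fj(f)=(f,\partial_{z^1}f,\dots,\partial_{z^n}f)\subset\cO_X$.

\begin{theorem}\label{sing}
Let $X$ be an Einstein submanifold whose constant $\lambda$ is an integer with $1\leq\lambda\leq n-1$. For every $x\in X$ there is a nonzero $f\in H^0(X,L)$, singular at $x$, such that
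$$\lct_x\fj(f)<\lambda .$$
In particular the Hessian of $f$ at $x$ has rank at most $\lambda-1$, that is, corank at least $k$.
\end{theorem}

\begin{proof}
Let $\fb=(h,\partial_{z^1}h,\dots,\partial_{z^n}h)\subset\cO_{X\times Y}$. This ideal does not depend on the frames or coordinates. Fix $x$. The restriction $\fb_x$ of $\fb$ to $\{x\}\times Y$ is the base ideal of the dominant rational map $\pi'_x:Y\dashrightarrow\BP^n$.

Let $\tilde Y\to Y$ be a log resolution of $\fb_x$. The morphism $\tilde Y\to\BP^n$ is surjective, so some prime divisor $E\subset\tilde Y$ maps onto the hyperplane at infinity. Let $e\geq1$ be its multiplicity in the pullback of that hyperplane. Then
$$\ord_Eh=\ord_E\fb_x+e .$$
The form $dp_1\wedge\dots\wedge dp_n$ has a pole of order $n+1$ at infinity, so its pullback has order $(e-1)-(n+1)e$ along $E$. By \eqref{vol} this order also equals $\ord_EK_{\tilde Y/Y}-\lambda\ord_Eh$. Hence
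$$1+\ord_EK_{\tilde Y/Y}=\lambda\ord_E\fb_x-(n-\lambda)e<\lambda\ord_E\fb_x .$$
So $\lct_y\fb_x<\lambda$ for some $y$.

For general $x$ this gives $\lct_{(x,y)}\fb<\lambda$. The locus in $X\times Y$ where $\lct\fb<\lambda$ is closed, and it dominates $X$, so it maps onto $X$. Given any $x$, choose $(x,y)$ in this locus and put $f=h(\cdot,y)$. The restriction of $\fb$ to $X\times\{y\}$ is $\fj(f)$, so $\lct_x\fj(f)<\lambda$.

If the Hessian of $f$ has rank $r$, then $\fj(f)$ contains $r$ members of a coordinate system at $x$, so $r\leq\lct_x\fj(f)$.
\end{proof}

\subsection{Fixed loci}

By Matsushima's theorem \cite{Mat}, $\Aut^0(X)$ is reductive and the identity component of the isometry group is a maximal compact subgroup of it. Let $T\subset\Aut^0(X)$ be a compact torus. After composing $\phi$ with an automorphism we may assume that $T$ preserves $\omega$.

\begin{lemma}\label{fixed}
Let $F\subset T$ be a closed subgroup and let $S$ be a component of $X^F$. The mixed Hessian of $\log h|_{S\times\overline S}$ is nondegenerate wherever $h\neq0$.
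\end{lemma}

\begin{proof}
The tensor $\partial_z\partial_w\log h$ is the analytic continuation of the metric, so it is $F$-invariant. Along $S$ we have $TX=TS\oplus N$, where $N$ has no nonzero $F$-invariant vector. So the tensor is block diagonal on $S\times\overline S$. It is nondegenerate where $h\ne0$, hence so is each block.
\end{proof}

\begin{proposition}\label{hexagon}
In the situation of Lemma \ref{fixed}, $S$ cannot be a del Pezzo surface of degree six with $L|_S=-K_S$ on which $T_\BC$ has a dense orbit.
\end{proposition}

\begin{proof}
Suppose it is. The Hermitian metric on $-K_S$ with curvature $\omega$ is unique up to scale, so it is $T$-invariant. Take toric coordinates at a fixed point and put $t_i=z^iw^i$. Then $h$ is a combination of the seven monomials of the anticanonical hexagon:
$$h=A_0(t_1)+A_1(t_1)t_2+A_2(t_1)t_2^2,$$
$$A_0=c_{00}+c_{10}t_1,\quad A_1=c_{01}+c_{11}t_1+c_{21}t_1^2,\quad A_2=c_{12}t_1+c_{22}t_1^2 .$$
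The six coefficients other than $c_{11}$ are positive, because $h$ does not vanish on the diagonal. Rescale so that $c_{00}=c_{10}=c_{01}=1$.

Along $z^2=w^2=0$ the mixed Hessian of $\log h$ is diagonal, with second entry $A_1/A_0$. By Lemma \ref{fixed} every zero of $A_1$ is a zero of $A_0$. So $A_1=(1+t_1)^2$. Along the opposite side of the hexagon the corresponding entry is $A_1/A_2$, so $A_2(-1)=0$. Thus $1+t_1$ divides $h$. By symmetry so does $1+t_2$, and therefore
$$h=(1+t_1)(1+t_2)(1+t_3),\qquad t_3=t_1t_2 .$$
Put $g_i=t_i/(1+t_i)^2$. In logarithmic coordinates the determinant of the mixed Hessian of $\log h$ is
$$g_1g_2+g_1g_3+g_2g_3=g_1g_2g_3\Big(6+\sum_{i=1}^3(t_i+t_i^{-1})\Big).$$
Take $t_1=t_2=t$ and $s=t+t^{-1}$. The last factor becomes $s^2+2s+4$, while $h$ vanishes only for $s=0,-2$. This contradicts Lemma \ref{fixed}.
\end{proof}

\subsection{Birational projections}

The bundle $Z$ is the canonical extension of $X$ studied in \cite{GW,HP}. There it is expected that $TX$ is nef when $Z$ is affine. We need only a statement about lines, which we prove directly. Recall that a line $\ell\subset X$ is {\it free} if $TX|_\ell$ has no negative summand.

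\begin{proposition}\label{free}
Suppose $L$ is very ample and generates $\Pic X$, and that $\pi_y$ is birational for every $y$. Then every line on $X$ is free.
\end{proposition}

\begin{proof}
Each $\pi'_x$ is \'etale and birational, so it is an open immersion. Its image is affine, so the complement of the image is empty or a hypersurface. The equation of such a hypersurface would be a nonconstant unit on $Y\setminus H'_x$. There is no such unit, because $H'_x$ generates $\Pic Y$ and so is irreducible. Hence every $\pi'_x$ is an isomorphism, and
$$Z\simeq(X\times Y)\setminus\{h=0\}.$$
It follows that $\eta_i=\overline{s_i(y)}/h$ are regular sections over $Z$ of the pullback of $L^{-1}$, and
\begin{equation}\label{one}
\sum_is_i\eta_i=1 .
\end{equation}

Suppose $\ell$ is a line that is not free. Write $TX|_\ell=\cO(2)\oplus\bigoplus\cO(a_i)$, where all $a_i\leq1$, and let $-a<0$ be the least $a_i$. Let $M$ be the formal completion of the total space of $\cO_{\BP^1}(-a)$ along its zero section $E\simeq\ell$. Extend $E\to X$ to first order, using the inclusion of the summand $\cO(-a)$ as normal derivative. The obstructions to extending further lie in the groups $H^1(TX|_\ell\otimes\cO(aj))$, $j\geq2$, which vanish. We obtain a map $\gamma:M\to X$.

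We claim $\gamma$ has a lift to $Z$ with at most a simple pole along $E$. The torsor $\gamma^*Z$ has a class in $H^1(M,\gamma^*\Omega^1_X)$. Since $H^1(\Omega^1_X|_\ell\otimes\cO(aj))=0$ for $j\geq1$, restriction gives isomorphisms
$$H^1(M,\gamma^*\Omega^1_X)\simeq H^1(\ell,\Omega^1_X|_\ell)\simeq H^1(E,\Omega^1_E)=\BC .$$
So it suffices to show that the connecting map
$$H^0(E,\gamma^*\Omega^1_X(E)|_E)\to H^1(M,\gamma^*\Omega^1_X)$$
is nonzero. The projection $TX|_\ell\to\cO(-a)$ is an element of the source. Under $\gamma^*\Omega^1_X\to\Omega^1_M$ it goes to the polar part of $d\tau/\tau$, where $\tau$ is a local equation of $E$. Its image in $H^1(E,\Omega^1_E)$ is therefore, up to sign, $E^2=-a\neq0$. This proves the claim.

The $\eta_i$ are polynomial on the fibers of $Z$. So they pull back to sections of $\gamma^*L^{-1}$ with poles of finite order along $E$. If one had pole order exactly $j\geq0$, its leading coefficient would be a nonzero section of $\cO_{\BP^1}(-1-aj)$. So they all vanish along $E$, which contradicts \eqref{one}.
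\end{proof}

\section{The list of candidates}

Let $X$ be as in Theorem \ref{main}. It is Fano, so $\Pic X$ is torsion free.

If $X$ is a flag variety, then $\omega$ is invariant under a maximal compact subgroup, by uniqueness of K\"ahler--Einstein metrics \cite{BM}. Then $h$ is invariant too. The Borel--Weil theorem and Schur's lemma show that $\phi$ is the standard embedding by $|L|$. So we only need to exclude the manifolds that are not flag varieties.

If $L$ is not primitive in $\Pic X$, the index of $X$ is at least $2n-4\geq n$. Then $X$ is $\BP^4$, $Q^4$ or $\BP^5$ by \cite{KO}. If $L$ is primitive, $\lambda$ is the index of $X$, and by \cite{KO} we may assume $k=2$ or $k=3$.

These manifolds are classified in \cite{Fuj} for $k=2$ and in \cite{Mu,Me,Wi1,Wi2} for $k=3$; see also the tables in \cite{IP}. We discard those for which $|L|$ has a base point or defines a ramified double cover, since then no subsystem of $|L|$ gives an immersion. The homogeneous ones are listed in Theorem \ref{main}. The others are the following.

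\begin{enumerate}
\item[(a)] Complete intersections of type $(3)$, $(2,2)$, $(4)$, $(2,3)$, $(2,2,2)$.
\item[(b)] Linear sections of $G(2,5)$ ($n=4,5$), of $\BS_{10}$ ($4\leq n\leq9$), of $G(2,6)$ ($4\leq n\leq6$), of $LG(3,6)$ ($n=4,5$), and of the adjoint variety of $G_2$ ($n=4$).
\item[(c)] Intersections of the cone over $G(2,5)$ with a linear space and a quadric, missing the vertex ($4\leq n\leq6$).
\item[(d)] $\BP^1\times V_d$, where $V_d$ is a del Pezzo threefold of degree $d=3,4,5$.
\item[(e)] Double covers of $\BP^2\times\BP^2$ branched in bidegree $(2,2)$, and divisors of bidegree $(1,2)$ in $\BP^2\times\BP^3$.
\item[(f)] The intersection of two divisors of bidegree $(1,1)$ in $\BP^3\times\BP^3$, a divisor of bidegree $(1,1)$ in $\BP^2\times Q^3$, and the blowup of $Q^4$ along a conic whose plane does not lie in $Q^4$.
\item[(g)] $\BP^1\times \mathrm{Bl}_{pt}\BP^3$, the blowups of $Q^4$ and of $\BP^5$ along a line, $\BP_{Q^3}(\cO\oplus\cO(1))$ and $\BP_{\BP^3}(\cO\oplus\cO(2))$.
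\end{enumerate}

Matsushima's theorem excludes (g). For a blowup, $\Aut^0$ is the stabilizer of the center, a proper parabolic subgroup. For $\BP(\cO\oplus\cO(m))$, it has the normal unipotent subgroup $H^0(\cO(m))$. The theorem also excludes the hyperplane section of $G(2,5)$, whose automorphism group has unipotent radical $\BC^4$ \cite{PV}.

We treat (f), the fourfolds from $G_2$, the fivefold from $LG(3,6)$ and the sixfold from $G(2,6)$ in \S6. The sections of $\BS_{10}$ with $n\geq7$ are treated in \S7. All the rest are treated in \S5.

\section{Cases decided at a general point}

Let $x\in X$ be a general point, and let $f$ be a section as in Theorem \ref{sing}. Let $\cC_x\subset\BP T_xX$ be the scheme of lines through $x$. Lines through a general point are free \cite[II.3.11]{Ko}, so $\cC_x$ is smooth of dimension $\lambda-2$, that is, of codimension $k$. In \S5.1 and \S5.2 we allow $n=3$, $\lambda=2$, for use in \S5.4.

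\subsection{Complete intersections}
For embeddings by the full system $|L|$ this case is Hano's theorem. Take affine coordinates centered at $x$ and write the equations of $X$ as $F_i=F_{i,1}+\dots+F_{i,d_i}$, with $F_{i,j}$ homogeneous of degree $j$. Then $\cC_x$ is cut out in $\BP T_xX$ by the $k$ forms $F_{i,j}$, $j\geq2$.

The section $f$ is a combination $\sum a_iF_{i,1}$, so its Hessian is $q=-\sum a_iF_{i,2}$. We may take $q$ as one of the $k$ equations of $\cC_x$. The singular locus of $q$ is a linear space of projective dimension at least $k-1$, so it contains a common zero of the other $k-1$ equations. At that point $\cC_x$ is not smooth of codimension $k$, a contradiction.

\subsection{Linear sections of small dimension}
Let $\Sigma$ be $G(2,5)$, $\BS_{10}$, $G(2,6)$ or $LG(3,6)$. Its variety of lines $\cC_\Sigma$ through a point is respectively $\BP^1\times\BP^2$, $G(2,5)$, $\BP^1\times\BP^3$ or the Veronese surface. It is arithmetically Cohen--Macaulay of codimension $k$, and its ideal is generated by the quadrics $|II|$ of the second fundamental form. On the big cell $T\simeq T_x\Sigma$ we have
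$$H^0(\Sigma,\cO(1))=\BC\oplus T^*\oplus|II|,$$
with one further summand $\BC\det$ for $LG(3,6)$, where $T=S^2\BC^3$. See \cite{LM}.

Let $X$ be a smooth linear section of $\Sigma$ with $\lambda\geq2$. After subtracting linear equations of $X$, we may assume $f\in|II|$, or $f\in|II|\oplus\BC\det$ in the last case.

The section $\cC_x=\cC_\Sigma\cap\BP T_xX$ has the expected dimension, so it is arithmetically Cohen--Macaulay with the same Betti numbers as $\cC_\Sigma$. Therefore $|II|$ restricts injectively to $T_xX$ and generates the ideal of $\cC_x$. Moreover $\cC_x$ spans $\BP T_xX$, and it is connected, hence irreducible, if $\lambda\geq3$. Since $\cC_x$ is also reduced, we get:
\begin{equation}\label{rank}
\text{a nonzero }q\in|II|\text{ has rank}\geq2\text{ on }T_xX,\text{ and rank}\geq3\text{ if }\lambda\geq3 .
\end{equation}
For $\Sigma\neq LG(3,6)$ and $\lambda=2,3$ this contradicts Theorem \ref{sing}. This disposes of $G(2,5)$ for $n=3,4$, and of $\BS_{10}$ and $G(2,6)$ for $n=4,5$.

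\smallskip
{\it The case $\Sigma=\BS_{10}$, $n=6$.} Here $\cC_x\subset\BP^5$ is a quintic del Pezzo surface, and it would lie on a quadric of rank three. Projection from the vertex maps $\cC_x$ onto a conic. So its hyperplane class is $2A+B$, with $A$ mobile and $B$ effective. Counting degrees, $A$ is the class of a pencil of conics, $B$ is a line, and $A\cdot B=2$. The line then lies in the plane of a general conic of the pencil. This is impossible on a surface that is cut out by quadrics and contains no plane.

\smallskip
{\it The case $\Sigma=LG(3,6)$, $n=4$.} By \eqref{rank}, $f=\det$ up to scale. The scheme $\cC_x$ consists of four points $v_1^2,\dots,v_4^2$ spanning $T_xX$. The $v_i\in\BP^2$ are the base points of a pencil of conics, so no three are collinear. Scale them so that all their $3\times3$ minors are $\pm1$. The initial form of $f$ is then
$$P=\det\Big(\sum z_iv_i^2\Big)=z_1z_2z_3+z_1z_2z_4+z_1z_3z_4+z_2z_3z_4 .$$
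We have
$$\partial_1P-\partial_2P=(z_2-z_1)(z_3+z_4),\qquad\partial_3P-\partial_4P=(z_4-z_3)(z_1+z_2).$$
The four linear factors are independent, so these two quadrics generate an ideal of threshold $2$. Hence $\lct_x\fj(f)\geq2=\lambda$, a contradiction.

\begin{remark}
The proof of \eqref{rank} also applies to $G(2,m)$ for every $m\geq5$ and to the Cayley plane. So none of their smooth linear sections with $\lambda=2$ or $3$ is an Einstein submanifold. Here $k$ can be arbitrarily large.
\end{remark}

\subsection{Quadric sections of the cone over $G(2,5)$}
Here $k=3$. Write the quadric as $Q_1+Q_2$ in affine coordinates centered at $x$. The three quadrics $|II|$ of $G(2,5)$ cut out an arithmetically Cohen--Macaulay scheme $\cC'\subset\BP T_xX$ of codimension two, and $\cC_x=\cC'\cap\{Q_2=0\}$. We may write $f=aQ_1+q$ with $q\in|II|$. Its Hessian is $q-aQ_2$.

If $a\neq0$, the Hessian cuts out $\cC_x$ in $\cC'$. Its singular locus has dimension at least two, so it meets $\cC'$. At a point of intersection the Zariski tangent space of $\cC_x$ equals that of $\cC'$, which is too large.

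If $a=0$, the argument for \eqref{rank} shows that the rank is at least $\lambda$ when $n=4,5$. When $n=6$, the map $X\to G(2,5)$ is \'etale at $x$, so the rank is $4=\lambda$. In each case Theorem \ref{sing} is contradicted.

\subsection{The products $\BP^1\times V_d$}
Apply Lemma \ref{fixed} to a circle acting on $\BP^1$, with $S=\{0\}\times V_d$. The determinant $\det G$ formed on $S$ is a section of $L^2\boxtimes\overline L{}^2$ that vanishes only where $h$ does. On $S\times\overline S$ the divisor of $h$ is irreducible. Indeed $\Pic S=\BZ L$, and a component pulled back from one factor would meet the diagonal. So $\det G=c\,h^2$, and $V_d$ is an Einstein submanifold with $\lambda=2$ by Lemma \ref{polar}. This was excluded in \S5.1 for $d=3,4$ and in \S5.2 for $d=5$.

\subsection{The fourfolds (e)}
Here $\lambda=2$, so the Hessian of $f$ has rank at most one. In both families the projection to the first factor $\BP^2$ has a smooth quadric surface as general fiber. The tangent plane section of that fiber at $x$ has Hessian of rank two.

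For the double cover $w^2=b(u,v)$, take affine coordinates $u,v\in\BC^2$ centered at $x$. The sections singular at $x$ are spanned by the $u_iv_j$ and by $w$ minus its Taylor polynomial of degree one. If $f$ involves the last one, it has rank two already on the fiber $u=0$. Otherwise $f$ is a nonzero bilinear form in $u,v$, which also has rank at least two.

For the divisor in $\BP^2\times\BP^3$, choose affine coordinates centered at $x$ in which its equation is
$$q_0(v)+u_1q_1(v)+u_2q_2(v)=0,$$
where $q_0=v_3+(\text{quadratic terms})$, $q_1(0)=0$ and $q_2(0)=1$. Then $u_1,v_1,v_2,v_3$ are coordinates on $X$. The sections singular at $x$ are spanned by $u_2+v_3$ and the $u_iv_j$. Restricting to the fiber shows that $f$ does not involve $u_2+v_3$. So $f=u_1\alpha(v)+u_2\beta(v)$ with $\alpha,\beta$ linear, and its Hessian is $u_1\alpha-v_3\beta$. This has rank at most one only if $f=u_2v_3$ up to scale.

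Give $v_3$ weight two and the other coordinates weight one. The initial form of $-f$ is
$$v_3(v_3+Q)=\tfrac14(t^2-Q^2),$$
where $t=2v_3+Q$ and $Q=q_0(v_1,v_2,0)+u_1\,dq_1(v_1,v_2,0)$.

The ternary form $Q$ is nondegenerate unless $d(q_1/q_2)$ kills one of the two rulings of the quadric $\{q_0=0\}$ at $x$. If this happened at the general point, the pencil $\langle q_1,q_2\rangle$ would have a fixed curve on that quadric. But smoothness of $X$ forces the base locus of $q_0,q_1,q_2$ to be finite. So $Q$ is nondegenerate, and the partial derivatives of the initial form generate the ideal $(t)+Q\cdot(u_1,v_1,v_2)$. Blowing up the origin of $\BC^3$ shows that $Q\cdot(u_1,v_1,v_2)$ has threshold $1$. Hence $\lct_x\fj(f)\geq2$, a contradiction.

\section{Cases with a fixed del Pezzo surface}

In each case we give a torus $T$, a subgroup $F$ and a component $S$ of $X^F$ that contradict Proposition \ref{hexagon}. That $L|_S=-K_S$ follows from adjunction, and the dense orbit is visible from the equations. For distinct $a_1,a_2,a_3$ let
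$$S_a=\Big\{\sum_{i=1}^3u_iv_i=\sum_{i=1}^3a_iu_iv_i=0\Big\}\subset\BP^2\times\BP^2 .$$
This is a del Pezzo surface of degree six, with the torus action $(u_i,v_i)\mapsto(t_iu_i,t_i^{-1}v_i)$.

\subsection{Two divisors in $\BP^3\times\BP^3$}
Smoothness means that the determinant of the pencil of bilinear forms has four distinct roots. So the equations are $\sum_{i=1}^4u_iv_i=\sum_{i=1}^4a_iu_iv_i=0$ with the $a_i$ distinct. Let $T$ act as above and let $F$ be the circle $t_1=t_2=t_3=1$. The component $u_4=v_4=0$ of $X^F$ is $S_a$.

\subsection{The sixfold in $G(2,6)$}
Smoothness means that the Pfaffian of the pencil of skew forms has three distinct roots. So the forms are $\sum e_i^*\wedge f_i^*$ and $\sum a_ie_i^*\wedge f_i^*$ with the $a_i$ distinct. Let $T$ act by $(e_i,f_i)\mapsto(t_ie_i,t_i^{-1}f_i)$ and let $F$ be the circle $t_1=t_2=t_3$. The fixed points of the form $(\sum u_ie_i)\wedge(\sum v_if_i)$ make up the component $S_a$.

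\subsection{The fourfolds from $G_2$}
Here $X$ is the section of the adjoint variety by $g^\perp$, for some nonzero $g\in\mathfrak g_2$. The group $\Aut^0(X)$ is the identity component of the stabilizer of $[g]$ in $G_2$ \cite{PZ}. If the nilpotent part of $g$ were nonzero, it would generate a normal unipotent subgroup. So $g$ is semisimple, and we may take it diagonal in $\mathfrak{sl}_3\subset\mathfrak g_2$, with eigenvalues $a_i$.

Let $T$ be the maximal compact torus and let $F$ be the center of $SL_3$. Then $X\cap\BP(\mathfrak{sl}_3)$ is given by the equations of $S_a$. It is open and closed in the fixed scheme $X^F$, so it is smooth. This forces the $a_i$ to be distinct.

\subsection{The fivefold in $LG(3,6)$}
The smooth hyperplane sections form one orbit, so we may assume $X$ is given on the big cell by $1+\det s=0$. Let the diagonal torus $T\subset SU(3)$ act by $s\mapsto tst$, and let $F$ be its $2$-torsion subgroup. The fixed locus of $F$ in $LG(3,6)$ is the closure $(\BP^1)^3$ of the diagonal matrices. It meets $X$ in the surface $1+s_{11}s_{22}s_{33}=0$, which is a del Pezzo surface of degree six.

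\subsection{The other two fourfolds in (f)}
The divisor in $\BP^2\times Q^3$ is given by three linear forms on $Q^3$. By smoothness they are independent and vanish transversally at two points. So we may write $X$ as
$$v_1v_2+v_3^2+v_4v_5=0,\qquad u_1v_1+u_2v_2+u_3v_3=0 .$$
The blowup of $Q^4$ may be written as the blowup of
$$v_1v_2+v_3^2+v_4v_5+v_6^2=0\quad\text{along}\quad v_1=v_2=v_3=0 .$$
In both cases let $T$ multiply $(v_1,v_2,v_4,v_5)$ by $(t_1,t_1^{-1},t_2,t_2^{-1})$. In the first case let it act dually on the $u_i$. Let $F$ be generated by $t_1=t_2=-1$. One component of $X^F$ is the blowup of the quadric surface $v_1v_2+v_4v_5=0$ at the two points $v_1=v_2=0$. These points do not lie on a common ruling, so the component is a del Pezzo surface of degree six.

\section{Case of the large sections of $\BS_{10}$}

Let $X$ be a smooth section of $\BS_{10}\subset\BP^{15}$ by $j$ hyperplanes, $1\leq j\leq3$. We show that every $\pi_y$ is birational and that $X$ contains a line which is not free. This contradicts Proposition \ref{free}.

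\subsection{The projections are birational}
The argument is a projective version of the midpoint proof of Wang's theorem \cite{Wa} that \'etale quadratic maps are injective.

Fix $y$, let $x\notin H_y$ be general, and suppose $\pi_y(x')=\pi_y(x)$ for some $x'\neq x$. The line $\overline{xx'}$ meets $\Lambda_y$ in a point $o\neq x,x'$. This line does not lie in $X$, since $\pi_y$ is \'etale. As $X$ is cut out by quadrics, it follows that $o\notin\BS_{10}$.

The secant lines of $\BS_{10}$ through $o$ sweep out a $\BP^7$, which meets $\BS_{10}$ in a smooth quadric \cite{Zak}. Cutting by the $j$ hyperplanes, we get a linear space $\Pi\ni o$ and a quadric hypersurface $Q\subset\Pi$ with $x\in Q\subset X$. The rank of $Q$ is at least $8-2j$.

If the rank were two, then $j=3$ and $x$ would lie on a $\BP^3\subset X$. But $\cC_x$ is then a smooth quintic del Pezzo threefold, which contains no plane. So the rank is at least three.

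Let $o^\perp\subset\Pi$ be the polar hyperplane of $o$ with respect to $Q$. The quadric $Q\cap o^\perp$ has rank at least two, so its points span $o^\perp$. At each such point $z$ we have $o\in\BP\hat T_zX\cap\Lambda_y$, so $z\in H_y$ by \eqref{nondeg}. Thus $h(\cdot,y)$ vanishes on $o^\perp$. It also vanishes at $o$, hence on all of $\Pi$. This contradicts $x\notin H_y$.

\subsection{A line that is not free}
Let $\xi$ be one of the linear equations of $X$. A tangent hyperplane of $\BS_{10}$ is tangent along a $\BP^4$, and such a $\BP^4$ would meet $X$. Since $X$ is smooth, $\xi$ is not tangent, so it lies in the open orbit.

Under $Spin_8$ we have $\BC^{16}=\Delta_+\oplus\Delta_-$, and $\BS_{10}$ contains the quadric $Q^6\subset\BP\Delta_-$. We may take $\xi$ to be a non-isotropic element of $\Delta_+^*$. Then $\xi$ vanishes on this $Q^6$, so there is a point $x\in X\cap Q^6$.

Under the subgroup $SL_4\subset Spin_8$ fixing $x$,
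$$T_x\BS_{10}=\Lambda^2\BC^5=\Lambda^2\BC^4\oplus\BC^4,$$
and the first summand is $T_xQ^6$. The form $\xi$ vanishes on that summand, so as a skew form on $\BC^5$ it has rank two. Hence its hyperplane is tangent to $G(2,5)$ along a plane, namely the set of $2$-planes in its kernel. This plane meets the other $j-1\leq2$ hyperplanes.

At a point of intersection, the scheme $G(2,5)\cap\BP T_xX$ of lines on $X$ through $x$ has tangent space of dimension greater than $6-j=\lambda-2$. The corresponding line is not free. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BM} S. Bando and T. Mabuchi, {\it Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem{Cal} E. Calabi, {\it Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem{Ch} S.-S. Chern, {\it Einstein hypersurfaces in a K\"ahlerian manifold of constant holomorphic curvature}, J. Differential Geom. 1 (1967), 21--31.

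\bibitem{DS} A. J. Di Scala and M. Sombra, {\it K\"ahler--Einstein toric submanifolds of the projective space}, J. Geom. Anal. 36 (2026), article 405.

\bibitem{Fuj} T. Fujita, {\it Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem{GW} D. Greb and M. L. Wong, {\it Canonical complex extensions of K\"ahler manifolds}, J. London Math. Soc. 101 (2020), 786--827.

\bibitem{Ha} J. Hano, {\it Einstein complete intersections in complex projective space}, Math. Ann. 216 (1975), 197--208.

\bibitem{HP} A. H\"oring and T. Peternell, {\it Stein complements in compact K\"ahler manifolds}, Math. Ann. 390 (2024).

\bibitem{Hu} D. Hulin, {\it K\"ahler--Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000), 525--528.

\bibitem{IP} V. A. Iskovskikh and Yu. G. Prokhorov, {\it Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem{KO} S. Kobayashi and T. Ochiai, {\it Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

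\bibitem{Ko} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LM} J. M. Landsberg and L. Manivel, {\it On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{LC} A. Loi and M. Caib\u{a}r, {\it Projectively induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem{LZ} A. Loi and M. Zedda, {\it K\"ahler immersions of K\"ahler manifolds into complex space forms}, Lecture Notes of the Unione Matematica Italiana 23, Springer, 2018.

\bibitem{MS} G. Manno and F. Salis, {\it Toric K\"ahler--Einstein manifolds immersed in complex projective spaces}, Differential Geom. Appl.

\bibitem{Mat} Y. Matsushima, {\it Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. 11 (1957), 145--150.

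\bibitem{Me} M. Mella, {\it Existence of good divisors on Mukai varieties}, J. Algebraic Geom. 8 (1999), 197--206.

\bibitem{Mu} S. Mukai, {\it Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989), 3000--3002.

\bibitem{PV} J. Piontkowski and A. Van de Ven, {\it The automorphism group of linear sections of the Grassmannians $G(1,N)$}, Doc. Math. 4 (1999), 623--664.

\bibitem{Three} {\it Projectively induced K\"ahler--Einstein threefolds}, preprint, arXiv:2612.40889.

\bibitem{PZ} Yu. Prokhorov and M. Zaidenberg, {\it Fano--Mukai fourfolds of genus 10 and their automorphism groups}, Eur. J. Math. 8 (2022), 561--572.

\bibitem{Sm} B. Smyth, {\it Differential geometry of complex hypersurfaces}, Ann. of Math. 85 (1967), 246--266.

\bibitem{Ts} K. Tsukada, {\it Einstein K\"ahler submanifolds with codimension 2 in a complex space form}, Math. Ann. 274 (1986), 503--516.

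\bibitem{Wa} S. S.-S. Wang, {\it A Jacobian criterion for separability}, J. Algebra 65 (1980), 453--494.

\bibitem{Wi1} J. A. Wi\'sniewski, {\it Fano 4-folds of index 2 with $b_2\geq2$. A contribution to Mukai classification}, Bull. Polish Acad. Sci. Math. 38 (1990), 173--184.

\bibitem{Wi2} J. A. Wi\'sniewski, {\it On Fano manifolds of large index}, Manuscripta Math. 70 (1991), 145--152.

\bibitem{Zak} F. L. Zak, {\it Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
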